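\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[equation]{Condition}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\PD}{\mathrm{P}\Delta}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Noguchi's Scalar and the Levi Problem\\ for Ramified Riemann Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noguchi proved that a finitely sheeted, locally Stein Riemann domain $X$ over $\C^n$, possibly ramified, is Stein if it has a frame of closed holomorphic $1$-forms (Cond\,A) and the associated scalar $\rho(a,X)$ tends to $0$ and localizes at the ideal boundary (Cond\,B). We remove the finiteness of the number of sheets and the localization, and we replace the frame by arbitrary holomorphic vector fields. The resulting condition is necessary and sufficient for $X$ to be Stein. We then show that the remaining boundary condition cannot be removed: for every $n\geq2$ there is a $2$-sheeted, locally Stein Riemann domain over $\C^n$ which satisfies Cond\,A and is not Stein.
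\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
By Oka's Theorem \cite{oka}, a locally Stein unramified domain over $\C^n$ is Stein, whatever the number of its sheets. Forn{\ae}ss \cite{forn} showed that this fails once ramification is allowed, even with two sheets. A positive result in the ramified case is due to Noguchi \cite{nog}. On a manifold with a frame of closed holomorphic $1$-forms he measured the size of the polydisk on which the Abelian integrals can be inverted, and used this scalar $\rho(a,X)$ in place of the boundary distance. His theorem, recalled as Theorem \ref{nogthm} below, has four hypotheses besides local Steinness: the existence of the frame, finitely many sheets, the decay of $\rho$ at the ideal boundary, and a localization property of $\rho$.

Our first aim is to show that only the decay is needed. The scalar makes sense for any finite system of holomorphic vector fields, and {\em $X$ is Stein if and only if it is locally Stein and $\rho$ decays at the ideal boundary for some such system} (Theorem \ref{main}). For a frame of closed forms, a still weaker form of decay suffices (Theorem \ref{mainA}).

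Every unramified domain has a frame of closed forms. The most natural extension of Oka's Theorem would therefore say that a locally Stein Riemann domain with such a frame is Stein, with no boundary condition. Our second aim is to {\em disprove this, with two sheets and in every dimension $n\geq2$} (Theorem \ref{counter}).

The closest earlier examples are the following. Kusakabe and Ohsawa \cite{ko} proved that holomorphic functions separate the points of a locally Stein Riemann domain with trivial canonical bundle, and that they do not separate those of Forn{\ae}ss' surface. That surface therefore has no holomorphic frame. The C{\oe}ur\'e--Loeb threefold \cite{cl} is a non-Stein, locally Stein ramified domain over $\C^*\times\C^2$ (Col\c{t}oiu--Diederich \cite{cd}), and its canonical bundle is trivial \cite{ko}. We know of no earlier counterexample over $\C^n$ with a frame of closed forms.

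Several of our tools have classical origins. Measuring the distance to the boundary along flows of vector fields goes back to Hirschowitz \cite{hir}. The patching of plurisubharmonic functions with bounded differences is as in Stehl\'e \cite{steh}. The plan of attaching infinitely many thin ramified pieces to a domain of $\C^2$ is that of \cite{forn}, although our pieces are different. From \cite{ko} we take the device of solving $\bar\del$ on the unramified part.

The proofs occupy \S2, and \S3 contains some complements.

\subsection{Main results}

\subsubsection{The scalar}
A {\em Riemann domain} is a holomorphic map $\pi:X\to\C^n$ with discrete fibers, where $X$ is a connected complex manifold of dimension $n$. It is {\em $k$-sheeted} if $k$ is the maximal cardinality of a fiber. It is {\em locally Stein} if each point of $\C^n$ has a neighborhood $V$ with $\pi^{-1}V$ Stein. We abbreviate plurisubharmonic to psh, and allow the constant $-\infty$ as a psh function.

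\begin{cond}[Cond\,A, \cite{nog}]
The holomorphic cotangent bundle of $X$ has a global frame $\omega=(\omega^1,\dots,\omega^n)$ of closed forms.
\end{cond}

Under Cond\,A, let $\phi_a$ be the local inverse of $x\mapsto\int_a^x\omega$ with $\phi_a(0)=a$, and let $\PD$ be the unit polydisk. Noguchi's scalar $\rho(a,X)$ is the supremum of the $r$ for which $\phi_a$ extends to a holomorphic map $r\PD\to X$. It is either identically $\infty$ or continuous; in the latter case it is $1$-Lipschitz for the maximum norm in the coordinates $\int\omega$ (\cite{nog}, \S2.1).

More generally, let $\xi=(\xi_1,\dots,\xi_l)$ be holomorphic vector fields on $X$. They need not commute or span the tangent spaces. For $\zeta\in\C^l$ let $\rho_\zeta(a)\in(0,\infty]$ be the radius of the largest disk about $0\in\C$ on which the integral curve of $\sum\zeta_j\xi_j$ starting at $a$ is defined. Put
\[
\rho(a,\xi,X)=\inf\{\rho_\zeta(a):\max_j|\zeta_j|=1\}.
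\]
If $\xi$ is dual to a frame $\omega$ as in Cond\,A, these integral curves are the restrictions of $\phi_a$ to the lines through $0$. Since they depend holomorphically on $\zeta$, we then have $\rho(a,\xi,X)=\rho(a,X)$.

\begin{thm}\label{psh}
If $X$ is a locally Stein Riemann domain, then $-\log\rho(a,\xi,X)$ is psh on $X$ for every $\xi$.
\end{thm}

In \cite{nog} this is obtained for $\rho(a,X)$ when $X$ is already known to be Stein.

\subsubsection{Conditions for Steinness}
Let $\del X$ denote the ideal (accessible) boundary of $X$ over $\C^n$.

\begin{cond}[Cond\,B, \cite{nog}]
(i) $\rho(a,X)\to0$ as $a\to\del X$.

(ii) Each $b\in\del X$ admits neighborhoods $V\Subset W$ of $\pi(b)$ with $\rho(\cdot,X)=\rho(\cdot,\widetilde W)$ on $\widetilde V$, where $\widetilde V,\widetilde W$ are the components of $\pi^{-1}V,\pi^{-1}W$ determined by $b$.
\end{cond}

\begin{thm}[Noguchi \cite{nog}]\label{nogthm}
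A finitely sheeted, locally Stein Riemann domain with Cond\,A and Cond\,B is Stein.
\end{thm}

\begin{defn}
A {\em boundary curve} is a continuous map $\gamma:[0,\infty)\to X$ which eventually leaves every compact set and for which $\lim_{t\to\infty}\pi(\gamma(t))$ exists in $\C^n$.
\end{defn}

A boundary curve converges to a point of $\del X$, so Cond\,B\,(i) implies that $\rho\to0$ along it. A condition along boundary curves says nothing directly about sequences which run through infinitely many different sheets. The following criterion shows that such a condition is nevertheless enough.

\begin{thm}\label{crit}
Let $\varphi$ be a psh function on a Riemann domain $X$. Then $X$ is Stein in each of the following cases:
\begin{enumerate}
\item $\varphi$ tends to $+\infty$ along every boundary curve;
\item $\varphi$ is continuous and is unbounded above on every boundary curve.
\end{enumerate}
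\end{thm}

This extends the theorem of Andreotti--Narasimhan \cite{an}, in which $\varphi$ is a continuous exhaustion. Here and in the next two theorems the number of sheets may be infinite.

\begin{thm}\label{main}
A Riemann domain $X$ over $\C^n$ is Stein if and only if it is locally Stein and there is a finite system $\xi$ of holomorphic vector fields on $X$ such that $\rho(a,\xi,X)\to0$ along every boundary curve.
\end{thm}

\begin{thm}\label{mainA}
Let $X$ be a locally Stein Riemann domain with Cond\,A. If $\inf_t\rho(\gamma(t),X)=0$ for every boundary curve $\gamma$, then $X$ is Stein. In particular, Theorem \ref{nogthm} holds without Cond\,B\,{\rm(ii)} and with any number of sheets.
\end{thm}

\subsubsection{A counterexample under Cond\,A}

\begin{thm}\label{counter}
For every $n\geq2$ there is a $2$-sheeted, locally Stein Riemann domain over $\C^n$ which satisfies Cond\,A and is not holomorphically convex.
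\end{thm}

Thus Cond\,B cannot be deleted from Theorem \ref{nogthm}, nor the boundary condition from Theorem \ref{mainA}. The dimension and the number of sheets are the least possible, by the theorems of Behnke--Stein and Oka.

\section{Proofs}

\subsection{Known results}
Besides the basic theory of Stein manifolds \cite{ho}, we use the following.

\begin{itemize}
\item[(K1)] (Oka \cite{oka}, Docquier--Grauert \cite{dg}.) A locally Stein unramified domain over a Stein manifold is Stein. In particular, the complement of a hypersurface in a Stein manifold is Stein.

\item[(K2)] A Riemann domain with a continuous psh exhaustion is Stein \cite{an}. So is a relatively compact open subset of a Riemann domain which is locally Stein at each of its boundary points (\cite{el}, Th\'eor\`eme II, with \cite{an}, Lemma 5). Both statements are quoted in this form in \cite{nog}.

\item[(K3)] If $\varphi$ is psh on a Stein manifold, then $\{\varphi<c\}$ is Stein and Runge in it. An increasing union of Stein open sets, each Runge in the next, is Stein \cite{st}.

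\item[(K4)] (Forstneri\v{c} \cite{fr}, Theorems I and 2.1.) A Stein manifold $M$ has a holomorphic function without critical points. Every such function on a neighborhood of a compact $\cO(M)$-convex set $K$ is a uniform limit on $K$ of such functions on $M$.

\item[(K5)] (H\"ormander; see \cite{dem}, Chap.\ VIII, Theorem 6.5.) Let $\pi:M\to\C^n$ be Stein and unramified, and let $\psi$ be smooth with $i\del\bar\del\psi\geq i\del\bar\del\|\pi\|^2$. For a $\bar\del$-closed $(0,1)$-form $\beta$ there is $h$ with $\bar\del h=\beta$ and
\[
\int_M|h|^2e^{-\psi}dV\leq2\int_M|\beta|^2e^{-\psi}dV,
\]
provided the right side is finite. Norm and volume are the Euclidean ones.
\end{itemize}

\subsection{Proof of Theorem \ref{psh}}
For an open set $B\subset\C^d$ and a complex manifold $M$, let $\cG(B,M)$ be the space of germs, at points of $B$, of holomorphic maps into $M$. With the sheaf topology it is Hausdorff and unramified over $B$.

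\begin{lem}\label{germs}
If $X$ is a locally Stein Riemann domain, every connected component of $\cG(\C^d,X)$ is Stein.
\end{lem}

\begin{proof}
A component of $\cG(\C^d,\C^L)$ is the domain of existence of $L$ functions, and is Stein by the theorems of Cartan--Thullen and Oka. Embedding a Stein manifold $M$ as a closed submanifold of $\C^L$ and using the identity theorem, we get the same for $\cG(\C^d,M)$. It then also holds for $\cG(B,M)$ if $B$ is a ball.

Let $D$ be a component of $\cG(\C^d,X)$. Composition with $\pi$ gives a local biholomorphism of $D$ into a component $D'$ of $\cG(\C^d,\C^n)$. A point of $D'$ has a neighborhood consisting of the germs of one map $F:B\to V$, where $B$ is a ball and $\pi^{-1}V$ is Stein. The preimage of this neighborhood consists of the germs $g\in D$ over $B$ with $\pi\circ g=F$. By the identity theorem it is open and closed in $\cG(B,\pi^{-1}V)$, so its components are Stein. Thus $D$ is locally Stein over the Stein manifold $D'$, and (K1) applies.
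\end{proof}

Fix $\zeta$ and a small coordinate ball $U\subset X$. The germs of the flow of $\sum\zeta_j\xi_j$ at the points $(a,0)\in U\times\C$ define a holomorphic map of $U$ into a component $D$ of $\cG(\C^{n+1},X)$.

We claim that $\rho_\zeta(a)$ is the Hartogs radius of $D$ at the image of $a$, in the direction of the last variable. If the integral curve through $a$ exists near a closed disk, the flow exists near the product of $\{a\}$ with that disk, so the disk lifts to $D$. Conversely, a lifted disk gives a holomorphic curve in $X$ which solves the differential equation near $0$, hence everywhere. This proves the claim, and so $-\log\rho_\zeta$ is psh by Lemma \ref{germs}.

By continuous dependence on initial values and parameters, $\rho_\zeta(a)$ is lower semicontinuous in $(a,\zeta)$. Hence the supremum of $-\log\rho_\zeta$ over the compact set $\{\max|\zeta_j|=1\}$ is upper semicontinuous and less than $+\infty$. It is therefore psh. \qed

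\subsection{Proof of Theorem \ref{crit}}

\begin{lem}\label{union}
Let $\varphi$ be psh on a Riemann domain $X$. Suppose that each $\Omega_c=\{\varphi<c\}$ carries a continuous psh function whose sublevel sets are relatively compact in $X$. Then $X$ is Stein.
\end{lem}

\begin{proof}
Let $\psi$ be such a function on $\Omega_c$. Applying (K3) twice, we see that $\{\psi<c'\}$ meets each coordinate ball of $X$ in a Stein set. So it is Stein by (K2). Now (K3) shows first that $\Omega_c$ is Stein, and then that $X$ is.
\end{proof}

Call an open set $W\subset X$ {\em tame} if there is a constant $A>0$ with the following property. For every compact $K\subset X$ there are a compact $K'\subset X$ and a continuous $\psi:W\to[0,1]$ such that
\begin{equation}\label{tame}
\psi=0\text{ on }W\cap K,\qquad \psi=1\text{ on }W\setminus K',\qquad \psi+A\|\pi\|^2\text{ is psh}.
\end{equation}
A relatively compact $W$ is tame, with $\psi=0$.

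\begin{lem}\label{tame1}
If $W$ is tame, one may take $A=1$. Moreover, $W$ carries a continuous psh function whose sublevel sets are relatively compact in $X$.
\end{lem}

\begin{proof}
Given $K$, choose inductively compact sets $K\subset K_1\subset K_2\subset\cdots$ exhausting $X$, each in the interior of the next, and functions $\psi_i$ satisfying \eqref{tame} for the pair $K_{2i-1},K_{2i}$. Near any point of $W$ at most one $\psi_i$ is non-constant, and all but finitely many vanish. Hence, for an integer $M\geq A$, the function $(\psi_1+\dots+\psi_M)/M$ satisfies \eqref{tame} with $1$ in place of $A$. For the second assertion take $\sum_i\psi_i+A\|\pi\|^2$.
\end{proof}

Because the constant can be normalized, tameness is a local property over the base.

\begin{lem}\label{tame2}
Let $W,\Omega'\subset X$ be open, with $\overline W\subset\Omega'$ and $\pi(W)$ bounded, and let $\delta>0$. If $W$ is not tame, there are a ball $B\subset\C^n$ of radius $3\delta$ and a component $U$ of $\Omega'\cap\pi^{-1}B$ such that $W\cap U$ is not tame.
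\end{lem}

\begin{proof}
Suppose that all these sets $W\cap U$ are tame. Cover $\pi(W)$ by finitely many balls $B_i(\delta)$, and write $B_i(r)$ for the concentric ball of radius $r$. Choose smooth functions $\lambda_i\leq0$ on $\C^n$, equal to $0$ on $B_i(\delta)$ and to $-2$ off $B_i(2\delta)$. Choose $A$ so that every $\lambda_i+A\|\cdot\|^2$ is psh.

Let $K\subset X$ be compact. The compact set $K\cap\overline W\cap\pi^{-1}\overline{B_i(2\delta)}$ meets only finitely many components $U$ of $\Omega'\cap\pi^{-1}B_i(3\delta)$. For these components let $\psi_i$ be a function on $W\cap U$ as in \eqref{tame}, with constant $1$. For the other components put $\psi_i=1$. This defines $\psi_i$ on $W\cap\pi^{-1}B_i(3\delta)$. Set
\[
\psi(x)=\max\{\psi_i(x)+\lambda_i(\pi(x)):\pi(x)\in B_i(3\delta)\},\qquad x\in W.
\]
At each point some term is $\geq0$, while the terms with $\pi(x)\notin B_i(2\delta)$ are $\leq-1$. Hence $\psi$ is continuous with values in $[0,1]$, and $\psi+(A+1)\|\pi\|^2$ is psh. It vanishes on $W\cap K$ and equals $1$ outside a compact subset of $X$. Since $A$ does not depend on $K$, the set $W$ is tame.
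\end{proof}

We now prove the theorem. Replacing $\varphi$ by $\max\{\varphi,0\}+\|\pi\|^2$, we may assume that $\Omega=\{\varphi<c\}$ has bounded image for each $c$. By Lemmas \ref{union} and \ref{tame1} it suffices to show that $\Omega$ is tame. Put $\Omega'=X$ in case (i) and $\Omega'=\{\varphi<c+1\}$ in case (ii), so that $\overline\Omega\subset\Omega'$.

Suppose that $W_0=\Omega$ is not tame. Lemma \ref{tame2} yields non-tame sets $W_j=W_{j-1}\cap U_j$, $j\geq1$, where $U_j\subset\Omega'$ is open and connected and $\operatorname{diam}\pi(U_j)\to0$. Since the $W_j$ are nested and non-empty, the sets $\pi(U_j)$ converge to a point $p$. Pick $x_j\in W_j$ and join $x_j$ to $x_{j+1}$ inside $U_j$. We obtain a curve $\gamma$ in $\Omega'$ with $\pi\circ\gamma\to p$.

Suppose that $\gamma$ had a cluster point $x\in X$. As $\pi^{-1}(p)$ is discrete, $x$ has a neighborhood $V\Subset X$ with $p\notin\pi(\del V)$. Some $U_j$ would meet $V$ and miss $\del V$. Then $W_j\subset U_j\subset V$ would be tame, which it is not.

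So $\gamma$ is a boundary curve. In case (i) this contradicts $\varphi(x_j)<c$, and in case (ii) it contradicts $\varphi\circ\gamma<c+1$. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{mainA}}
The function $\varphi=\max\{-\log\rho,0\}$ is psh by Theorem \ref{psh}, and it is continuous for Noguchi's scalar. Theorem \ref{crit} therefore gives Theorem \ref{mainA} and the sufficiency in Theorem \ref{main}.

For the necessity let $X$ be Stein. It is then locally Stein. Embed it as a closed submanifold of $\C^L$. For $c=j/(2L+1)$, $0\leq j\leq2L$, let $E_c$ be the set of points whose $2L$ real coordinates all have distance at least $1/(4L+3)$ from $c+\Z$. It is a union of disjoint closed cubes. Each coordinate of a point excludes at most one value of $c$, so the $E_c$ cover $\C^L$.

Fix $c$. For $k\geq0$ let $Q_k$ be the closed cube of points whose real coordinates are all within $k$ of $c$, and put $R_k=E_c\cap(Q_{k+1}\setminus Q_k)$. Then $Q_k\cup R_k$ is a finite union of disjoint closed cubes. Any family of two or more of them can be split by a real hyperplane which meets none of the family. By Kallin's lemma \cite{ka}, two polynomially convex compact sets on opposite sides of a real hyperplane have polynomially convex union. Hence $Q_k\cup R_k$ is polynomially convex.

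By (K4) we find successively $h_k\in\cO(X)$ without critical points, where $h_{k+1}$ approximates $h_k$ on $X\cap Q_k$ and approximates $h_k$ minus a large constant on $X\cap R_k$. If the approximations are close enough, $h=\lim h_k$ has no critical points, and $\Re h<-k$ on $X\cap R_k$ for every $k$.

By Cartan's Theorem B there is a holomorphic vector field $\xi_c$ with $\xi_c(e^h)=1$. Along its integral curve from $a$, the function $e^h$ has the value $e^{h(a)}+t$ at time $t$. This value is never $0$, so the curve is defined on no disk of radius greater than $|e^{h(a)}|$. For the system $\xi=(\xi_c)_c$ it follows that $\rho(a,\xi,X)\to0$ as $a$ leaves the compact subsets of $X$. \qed

\subsection{Proof of Theorem \ref{counter}}
It is enough to treat $n=2$, since we may then multiply by $\C^{n-2}$. Let $(t,v)$ be the coordinates of $\C^2$. On $(\C^*)^2$ put
\[
u=v/t,\qquad z=t^4/v^3,\qquad w=t^3/v^2 .
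\]
Then $t=w^3/z^2$ and $v=w^4/z^3$, so $(dz,dw)$ is a frame of closed forms there.

The plan is as follows. We take a pseudoconvex open set containing the torus $|t|=|u|=1$, with thin horns running to the origin along curves $u^4=t^{N_k}$, where $N_k\to\infty$. We replace the tip of each horn by a ramified cap, in which the curve closes up to a compact bordered Riemann surface. These surfaces destroy holomorphic convexity. The caps are designed so that $dz$ and $dw$ extend over them up to an arbitrarily small error, which we then remove by solving $\bar\del$.

\subsubsection{Capping one horn}
Let $N\geq5$ be odd and let $C\geq12$. On $\{t\neq0\}$ put
\[
s=\frac{u^4}{t^N}=\frac{v^4}{t^{N+4}},\qquad f=\frac{s(s-1)}{Ct}.
\]
If $r\leq1/(4C)$, the set $\{(t,v)\in(\C^*)^2:|t|<r,\ |f|<1\}$ does not meet $\{\Re s=1/2\}$. It is thus the disjoint union of two open sets: the {\em horn} $O$, where $\Re s>1/2$, and the set $\Lambda$, where $\Re s<1/2$. We have
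\begin{equation}\label{horn}
|s-1|<2C|t|<\tfrac12\ \text{ on }O,\qquad |s|<2C|t|\ \text{ on }\Lambda .
\end{equation}
Put $G=O\cap\{|t|>r/2\}$. Functions on $\C^2$ and their pull-backs are denoted by the same letters.

\begin{lem}\label{cap}
Given $N$ and $C$, let $r$ be sufficiently small. For every sufficiently small $\eps>0$ there are a $2$-dimensional complex manifold $T$ and a holomorphic map $\Pi:T\to\{|t|<r,\ |v|<r\}$ with the following properties.
\begin{enumerate}
\item $\Pi$ maps $T\cap\{|t|>r/2\}$ biholomorphically onto $G$. We identify these two sets.
\item There is a continuous psh function $m:T\to[1/2,1)$, equal to $\max\{1/2,|f|\}$ on $G$, such that $\{m\leq c,\ |t|\leq3r/4\}$ is compact for every $c<1$.
\item Each fiber of $\Pi$ has at most two points, and each fiber over $\Lambda$ has at most one. The image $\Pi(T)$ omits a neighborhood of the origin.
\item $T$ has a frame $(\alpha^1,\alpha^2)$ of closed holomorphic $1$-forms which equals $(dz_\eps,dw_\eps)$ on $G$. Here $z_\eps,w_\eps$ are holomorphic on a fixed neighborhood of $\overline G$ and converge there uniformly to $z,w$ as $\eps\to0$.
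\item There are a compact connected bordered Riemann surface $\Sigma$ and a holomorphic map $H:\Sigma\to\C^2$ such that $t\circ H$ is a branched covering of the closed unit disk, $H$ lifts holomorphically to $T$ over $\{|t|<r\}$, and $s\circ H\to1$ uniformly on $\{|t|\geq r/2\}$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (a) Coordinates on the horn.} For $(\tau,\eta)\in\C^*\times\C$ put $\theta=\tau^{2N-4}\eta$ and
\[
\Psi(\tau,\eta)=\bigl(\tau^4(1+\theta)^3,\ \tau^{N+4}(1+\theta)^4\bigr).
\]
At this point of $\C^2$ we have, if $\theta\neq-1$,
\begin{equation}\label{zw}
z=\tau^{4-3N},\qquad w=\tau^{4-2N}+\eta,\qquad s=(1+\theta)^{4-3N}.
\end{equation}
Fix $\delta>0$ so small that, on $|\theta|<\delta$, the map $\theta\mapsto s$ is injective, $\Re s>1/2$, $1/2<|1+\theta|^4<2$, and $|s(s-1)|$ is comparable to $|\theta|$. Since $4$ and $N+4$ are coprime, $\Psi$ maps $W=\{\tau\neq0,\ |\theta|<\delta\}$ biholomorphically onto the set where $s$ lies in a certain neighborhood of $1$. On $W$,
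\begin{equation}\label{fsize}
|f|\asymp|\eta|\,|\tau|^{2N-8},
\end{equation}
with constants depending only on $N$ and $C$.

For small $r$, \eqref{horn} gives $\overline G\subset\Psi(W)$. By \eqref{fsize} there is $c_1=c_1(N,C)$ such that, with $R=c_1r^{2-N/2}$, we have $|\eta|<R/2$ on $\overline G$. Since $(4r)^{N/2-1}R$ is a constant times $r$, we may take $r$ so small that
\begin{equation}\label{small}
|\theta|\leq\delta/2\ \text{ and }\ |v|\leq r/2\qquad\text{whenever }0<|\tau|^4\leq4r,\ |\eta|\leq R .
\end{equation}
From now on $r$ is fixed.

{\bf (b) Smoothing the cusp.} Consider the curves
\[
S_\eps=\{(x,y)\in\C^2:y^4=x^N+\eps^{4N}\},\qquad\eps\geq0 .
\]
For $\eps>0$ they are smooth and connected. As $N$ is odd, the formulas
\[
x=\tau^4,\qquad y=\tau^N\bigl(1+(\eps/\tau)^{4N}\bigr)^{1/4},\qquad|\tau|>\eps,
\]
make $\tau$ a global coordinate on $S_\eps\cap\{|x|>\eps^4\}$. Define a polynomial map $F_\eps=(F_\eps^1,F_\eps^2)$ of $(x,y,\eta)$ by
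\begin{align*}
F_\eps^1={}&x+3y^2\eta+3x^{N-1}\eta^2+x^{N-2}y^2\eta^3
+\kappa_1\eps^{2N}\eta+\lambda_1\eps^{4N-4}\eta^2,\\
F_\eps^2={}&xy+4y^3\eta+6x^{N-1}y\eta^2+4x^{N-2}y^3\eta^3+x^{2N-3}y\eta^4\\
&+\eps^{N+4}+\kappa_2\eps^{3N}\eta+\lambda_2\eps^{5N-4}\eta^2,
\end{align*}
where $\kappa,\lambda\in\C^2$ are chosen below. Put
\[
\Pi_\eps=F_\eps+(0,\eps y^2):\ S_\eps\times\C\longrightarrow\C^2 .
\]
By the binomial formula, $\Pi_0(\tau^4,\tau^N,\eta)=\Psi(\tau,\eta)$. So, in the coordinates $(\tau,\eta)$, we have $\Pi_\eps\to\Psi$ locally uniformly on $W$. If $x,y,\eta,\eps$ are given the weights $4,\ N,\ 4-2N,\ 1$, then $F^1_\eps$ and $F^2_\eps$ are homogeneous of weights $4$ and $N+4$.

On $S_1\times\{0\}$ the map $F_1$ is $\gamma(x,y)=(x,xy+1)$. This is an immersion which omits the origin. It is injective except that the four points with $x=0$ all go to $(0,1)$. We choose $\kappa,\lambda$ so that:
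\begin{itemize}
\item[$(*)$] $F_1:S_1\times\C\to\C^2$ has multiplicity at most $2$ at every point of $S_1\times\{0\}$, and multiplicity $1$ at those with $x=0$ or $xy+1=0$.
\end{itemize}
This is possible for the following reason. The Jacobian at $(p,0)$ is the determinant of $\gamma'(p)$ and $(3y^2+\kappa_1,4y^3+\kappa_2)$. For generic $\kappa$ it is non-zero at the finitely many points with $x(xy+1)=0$. It then has only finitely many zeros $p$ on the irreducible algebraic curve $S_1$, and these do not depend on $\lambda$.

At such a zero take coordinates $(\ell_1,\ell_2)$ centered at $\gamma(p)$ in which the branch of $\gamma$ at $p$ is $\{\ell_2=0\}$. Then $\{\ell_1\circ F_1=0\}$ is a smooth curve with parameter $\eta$, and the multiplicity is the order of $\ell_2\circ F_1$ on it. The term $\lambda\eta^2$ moves this curve by $O(\eta^2)$, and $d(\ell_2\circ F_1)$ vanishes at $(p,0)$. Hence this term changes the coefficient of $\eta^2$ in $\ell_2\circ F_1$ along the curve by exactly $d\ell_2(\lambda)$. A generic $\lambda$ therefore gives $(*)$.

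{\bf (c) Definition of $T$; proof of (i) and (ii).} Let
\[
B_\eps=\{(x,y,\eta)\in S_\eps\times\C:|x|\leq4r,\ |\eta|\leq R\}.
\]
As $\eps\to0$ these compact sets converge to $B_0$, and $\Pi_\eps\to\Pi_0$ uniformly on compact subsets of $\C^3$. On $B_0$ we have $|x|/2\leq|t|\leq2|x|$ and $|v|\leq r/2$, by \eqref{small}. So for small $\eps$ we have $|v|<r$ on $B_\eps$, and $|t|>r$ at its points with $|x|=4r$.

By \eqref{fsize}, $f\to0$ uniformly on $B_0$ as $t\to0$. Hence there is $r'\in(0,r/4)$ such that $|f|<1/2$ on $B_\eps\cap\{r'\leq|t|\leq2r'\}$ for all small $\eps$. The function
\[
m=\begin{cases}\max\{1/2,\ |\eta|/R,\ |f|\}&\text{where }|t|>r',\\
\max\{1/2,\ |\eta|/R\}&\text{where }|t|<2r'\end{cases}
\]
is thus well defined and continuous on $B_\eps$, and psh in its interior. Put
\[
T=\{p\in B_\eps:|t|<r,\ m<1\},\qquad\Pi=\Pi_\eps|_T .
\]
Then $T$ is open in $S_\eps\times\C$, and the compactness in (ii) is clear.

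In the coordinates $(\tau,\eta)$, the sets $B_\eps\cap\{|t|\geq r/2\}$ lie in a fixed compact subset of $W$. For small $\eps$, the map $\Pi_\eps$ is injective near that compact set and sends it into $\Psi(W)$, where $\Re s>1/2$. So $\Pi$ maps $T\cap\{|t|>r/2\}$ injectively into $G$. Moreover, $\Pi_\eps$ has an inverse on a fixed neighborhood of $\overline G$, which converges to $\Psi^{-1}$. For small $\eps$ this inverse satisfies $|x|<4r$ and $|\eta|<R/2$ on $\overline G$. It therefore maps $G$ into $T$, and $m=\max\{1/2,|f|\}$ there. This proves (i) and (ii).

{\bf (d) Proof of (iii).} If (iii) fails along a sequence $\eps\to0$, then along a subsequence one of the following occurs:
\begin{itemize}
\item[(1)] three distinct points of $B_\eps$ have the same image;
\item[(2)] two distinct points of $B_\eps$ have the same image, lying in $\Lambda$;
\item[(3)] one point of $B_\eps$ has image $0$.
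\end{itemize}
Let $\sigma$ be the largest value of $|x|^{1/4}$ at the points concerned. To {\em rescale by $e$} will mean to divide each of $x,y,\eta,\eps,t,v$ by $e$ raised to its weight. This turns $\Pi_\eps$ into $F_{\eps/e}+(0,\eps e^{N-4}y^2)$ on $S_{\eps/e}\times\C$, and does not change $s$. We pass to subsequences freely.

Suppose first that $\sigma/\eps\to\infty$, and rescale by $\sigma$. The maps converge to $\Pi_0$. By \eqref{small}, the points converge to points of $S_0\times\C$ with $|x|\leq1$ and $|\eta|\leq\delta/2$, one of which has $|x|=1$. The common image of the limits thus has $t\neq0$, which excludes (3). It follows that all the limits lie in $W$, and so they coincide. Near this point the rescaled maps are eventually injective, which excludes (1) and (2).

Suppose next that $\sigma/\eps$ is bounded, and rescale by $\eps$. The maps become $F_1+(0,\eps^{N-3}y^2)$ on $S_1\times\C$. The points now have $\eta=O(\eps^{2N-4})$, and converge to points of $S_1\times\{0\}$ with a common image $q$ under $\gamma$. Since $q\neq0$, (3) is excluded.

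In case (2), $s\to0$ by \eqref{horn}. From $v^4=st^{N+4}$ we get $v(q)=0$. The two limits then coincide, and $F_1$ has multiplicity $1$ there by $(*)$. This contradicts the stability of multiplicities under small perturbations.

In case (1), $(*)$ shows in the same way that $q=(0,1)$ and that the three limits are distinct. They have $x=0$, so their $y$-coordinates are distinct. Let $(t,v)$ be the common rescaled image of the three points. At each of them $x=t+O(\eps^{2N-4})$, and hence
\[
\eps^{N-3}y^2+ty+1-v=O(\eps^{2N-4}).
\]
The three values of $y$ stay a positive distance apart. Taking the second divided difference in $y$, we obtain $\eps^{N-3}=O(\eps^{2N-4})$, which is false. This proves (iii).

{\bf (e) Proof of (iv) and (v).} The form $dx/y^3$ is holomorphic and nowhere zero on $S_\eps$. So
\[
\alpha^1=\frac{4-3N}{4}\,\frac{dx}{y^3},\qquad
\alpha^2=\frac{4-2N}{4}\,\frac{dx}{y^2}+d\eta
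\]
is a frame of closed forms on $S_\eps\times\C$. On $|\tau|>\eps$, the Laurent expansions of $dx/y^3$ and $dx/y^2$ contain only terms $\tau^jd\tau$ with $j\leq3-2N<-1$. Termwise integration gives primitives of $\alpha^1,\alpha^2$ which converge locally uniformly to $\tau^{4-3N}$ and $\tau^{4-2N}+\eta$. Composing them with the inverse of $\Pi_\eps$ and using \eqref{zw}, we get (iv).

For (v) take $\Sigma=S_\eps\cap\{|x|\leq1\}$ and $H(p)=\Pi_\eps(p,0)$. Then $t\circ H=x$, and $\Sigma$ is connected because this covering has totally ramified points. We have $s\circ H\to1$ uniformly on $\{|x|\geq r'\}$. In particular $(p,0)\in T$ when $|x|<r$ and $\eps$ is small.
\end{proof}

\subsubsection{An auxiliary psh function}
Choose inductively odd integers $5\leq N_1<N_2<\cdots$ so large that the numbers
\[
a_k=N_k(1+a_1+\dots+a_{k-1}),\qquad b_k=k\,2^{k+1}a_k
\]
satisfy $b_k\leq2^{N_k-k}$. Put
\[
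D=\{0<|t|<2,\ 0<|u|<2\},\qquad s_k=u^4/t^{N_k}.
\]
On $D\cap\{|t|<1/2\}$ we have $b_k/|s_k|\leq2^{-k}|u|^{-4}$. Hence the functions
\[
g_j=\frac{b_j}{s_j}\prod_{k>j}\Bigl(1-\frac1{s_k}\Bigr)^{a_k}
\]
are holomorphic there and tend to $0$ locally uniformly as $j\to\infty$. So $g=\sup_j|g_j|$ is continuous and psh on $D\cap\{|t|<1/2\}$.

\begin{lem}\label{aux}
\begin{enumerate}
\item If $|s_k|\leq2$ at a point, then $g\geq k$ at that point.
\item Fix $k$ and $C$. On the horn defined by $N_k$ and $C$ we have $g=b_k+O(|t|)$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) There is a largest $j$ with $a_j/|s_j|\geq2^{-j}$, and $j\geq k$. The product in $g_j$ has modulus at least $1-\sum_{i>j}a_i/|s_i|\geq1/2$. So $|g_j|\geq b_j/(2^{j+1}a_j)=j$.

(ii) On the horn $s_k=1+O(|t|)$, and $1/s_j=t^{N_j-N_k}/s_k$. Since $b_j\leq2^{N_j}$, we get $\sum_{j>k}b_j/|s_j|=O(|t|)$. Thus $g_k=b_k+O(|t|)$ and $\sup_{j>k}|g_j|=O(|t|)$. For $i<k$ we have $1/s_i=O(|t|^{1-N_k})$. So for $j<k$ we have $g_j=O(|t|^e)$, where
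\[
e=a_k-(N_k-1)(1+a_1+\dots+a_{k-1})\geq1.\qedhere
\]
\end{proof}

\subsubsection{Attaching the caps}
Put $r_0=1$. For $k=1,2,\dots$ we choose $C_k$, $r_k$, $\eps_k$ in this order. We write $f_k$, $O_k$, $\Lambda_k$, $G_k$, $T_k$, $\Pi_k$, $\Sigma_k$, $H_k$ for the objects belonging to $(N_k,C_k,r_k,\eps_k)$.

First take $C_k\geq12$ so large that
\begin{equation}\label{Ck}
|f_k|\leq1/2\quad\text{on }D\cap\{|t|\geq r_{k-1}/2\}.
\end{equation}
Next take $r_k<\min\{r_{k-1}/4,\ 1/(4C_k)\}$ so small that Lemma \ref{cap} applies, that the bidisk of radius $r_k$ misses $\Pi_j(T_j)$ for all $j<k$, and that
\begin{equation}\label{rk}
|g-b_k|\leq\sqrt{r_k}/20\quad\text{on }O_k .
\end{equation}
This is possible by Lemma \ref{cap}\,(iii) and Lemma \ref{aux}\,(ii). Finally take $\eps_k$ small enough for Lemma \ref{cap} and for the conditions \eqref{ek1} and \eqref{ek2} below. These conditions do not involve later choices.

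On $D$ put
\[
m=\max\{1/2,\ |t|/2,\ |u|/2,\ \sup_k|f_k|\}.
\]
By \eqref{Ck} this is locally a finite maximum. So $m$ is continuous and psh, and $Y=\{m<1\}$ is pseudoconvex. Put
\[
Y'=Y\setminus\bigcup_k\bigl(O_k\cap\{|t|\leq r_k/2\}\bigr).
\]
Each $O_k\cap Y$ is open and closed in $Y\cap\{|t|<r_k\}$, and $r_k\to0$. Hence $Y'$ is open. It contains $U=D\cap\{|t|>1/2\}$.

Consider a point of $D$ with $r_k/2<|t|\leq1$ and $|s_k|\leq2$. For $j<k$ we have $|s_j|\leq2|t|^2$ there. So $|f_j|\leq1/2$, and by \eqref{horn} the point is not in $O_j$. For $j>k$ the same two conclusions follow from \eqref{Ck} and $r_j<r_k/2$. Therefore
\begin{equation}\label{inY}
D\cap\{r_k/2<|t|\leq1,\ |s_k|\leq2,\ |f_k|<1\}\subset Y'.
\end{equation}
We also see that the $G_k$ are pairwise disjoint, that $G_k=O_k\cap Y'$, and that $m=\max\{1/2,|f_k|\}$ on $G_k$.

Let $\widetilde X$ be obtained by gluing each $T_k$ to $Y'$ along $G_k$. The inclusion of $Y'$ and the maps $\Pi_k$ define $\pi:\widetilde X\to\C^2$. The images $\Pi_k(T_k)$ are pairwise disjoint. So two distinct points with the same image either both lie in one $T_k$, or lie in the disjoint open sets $T_k$ and $Y'\cap\Lambda_k$. It follows that $\widetilde X$ is Hausdorff and, by Lemma \ref{cap}\,(iii), that {\em every fiber of $\pi$ has at most two points}.

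The $T_k$ form a disjoint, locally finite family in $\widetilde X$, and $T_k$ is open and closed in $\widetilde X\cap\{|t|<r_k\}$. The functions $m$ on $Y'$ and on the $T_k$ fit together to a continuous psh function $m<1$ on $\widetilde X$. We apply the results of \S2.1 to each component of $\widetilde X$ or of its open subsets.

\begin{lem}\label{locst}
$\widetilde X$ is locally Stein over $\C^2$.
\end{lem}

\begin{proof}
The part over $\{|t|>1/4\}$ is the pseudoconvex open set $Y\cap\{|t|>1/4\}$. It remains to show that $X'=\widetilde X\cap\{|t|<1/2\}$ is Stein.

Put $\Phi_0=g+|t|^{1/2}$ and $d_k=b_k+\frac56\sqrt{r_k}$. By \eqref{rk}, on $G_k$ we have $\Phi_0>d_k$ where $|t|>0.8\,r_k$, and $\Phi_0<d_k$ where $|t|<0.6\,r_k$. Hence
\[
\Phi=\begin{cases}\Phi_0&\text{outside }\bigcup_kT_k,\\
\max\{\Phi_0,d_k\}&\text{on }G_k,\\
d_k&\text{on }T_k\setminus G_k\end{cases}
\]
is continuous and psh on $X'$. It satisfies $\Phi\geq g$ on $X'\cap Y'$ and $\Phi\geq k$ on $T_k$. By (K2) it suffices to show that the psh function
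\[
\Phi+\frac1{1-m}+\frac1{1-2|t|}
\]
is an exhaustion of $X'$.

Let $(p_i)$ be a sequence on which it is bounded. The sequence meets only finitely many $T_k$. If infinitely many terms lie in one of the sets $T_k\cap\{|t|\leq3r_k/4\}$, there is a cluster point by Lemma \ref{cap}\,(ii). Otherwise we may assume that no term lies in any of these sets, so that $p_i\in Y'$.

Choose $l>\sup_i g(p_i)$. By Lemma \ref{aux}\,(i), $|s_l|>2$ at each $p_i$. Since $|f_l|<1$, this gives $|t|>2/C_l$, and also $|u|^4>2|t|^{N_l}$. Thus $|t|$ and $|u|$ are bounded below on the sequence, while $m$ stays away from $1$. A subsequence therefore converges to a point $q\in Y$ with $|t|<1/2$. If $q$ were in $O_k\cap\{|t|\leq r_k/2\}$, its terms would eventually lie in $G_k\cap\{|t|\leq3r_k/4\}$, which we excluded. So $q\in Y'$, and the sequence has a cluster point in $X'$.
\end{proof}

\subsubsection{The closed forms}
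Let $z_k,w_k$ and $\alpha_k^1,\alpha_k^2$ be given by Lemma \ref{cap}\,(iv) for $T_k$. On $G_k$ write
\[
dz_k\wedge dw_k=e^{\ell_k}\,dz\wedge dw,
\]
where $\ell_k$ is holomorphic near $\overline{G_k}$ and tends to $0$ there, with its derivatives, as $\eps_k\to0$. Let $\chi_k$ be a smooth function of $|t|$, equal to $1$ for $|t|\leq2r_k/3$ and to $0$ for $|t|\geq5r_k/6$. Define smooth forms on $\widetilde X$ by the following table.
\[
\begin{array}{c|ccc}
&\text{outside }\bigcup T_k&\text{on }G_k&\text{on }T_k\setminus G_k\\ \hline
\tilde\omega^1&dz&d\bigl(z+\chi_k(z_k-z)\bigr)&\alpha_k^1\\[2pt]
\tilde\omega^2&dw&d\bigl(w+\chi_k(w_k-w)\bigr)&\alpha_k^2\\[2pt]
\Theta&dz\wedge dw&e^{\chi_k\ell_k}dz\wedge dw&\alpha_k^1\wedge\alpha_k^2
\end{array}
\]
The forms $\tilde\omega^j$ are closed, so their $(0,1)$-parts $\beta^j$ are $\bar\del$-closed. These equal $(z_k-z)\bar\del\chi_k$ and $(w_k-w)\bar\del\chi_k$ on $G_k$, and vanish elsewhere. The $(2,0)$-form $\Theta$ has no zeros.

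Let $X^0$ be the complement in $\widetilde X$ of the ramification divisor of $\pi$. By Lemma \ref{locst} and (K1), it is locally Stein and unramified over $\C^2$, hence Stein. On $X^0$ write $\Theta=J\,dt\wedge dv$ and put
\[
\psi=2\|\pi\|^2-\log|J|^2 .
\]
Then $e^{-\psi}dV$ extends to a smooth positive volume form on $\widetilde X$. The function $\log|J|^2$ is pluriharmonic near each point outside the $G_k$. On $G_k$ it differs from a pluriharmonic function by $2\chi_k\Re\ell_k$.

Consider the connected compact set
\[
K=\{2/3\leq|t|\leq3/2,\ 2/3\leq|u|\leq3/2\}\subset U .
\]
On $U$ the weight $\psi$ is independent of all our choices. By Cauchy's estimates there is thus an absolute constant $c_0>0$ such that any $h^1,h^2\in\cO(U)$ with $\int_U|h^j|^2e^{-\psi}dV\leq2c_0$ satisfy
\begin{equation}\label{onK}
\left|\frac{d(z-h^1)\wedge d(w-h^2)}{dz\wedge dw}-1\right|<1\quad\text{on }K .
\end{equation}
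Since $G_k\Subset(\C^*)^2$ is fixed before $\eps_k$, we can take $\eps_k$ so small that
\begin{equation}\label{ek1}
i\del\bar\del\psi\geq i\del\bar\del\|\pi\|^2\ \text{ on }G_k,\qquad
\int_{G_k}|\beta^j|^2e^{-\psi}dV\leq2^{-k}c_0\quad(j=1,2).
\end{equation}

By (K5) there are functions $h^j$ on $X^0$, necessarily smooth, with $\bar\del h^j=\beta^j$ and $\int|h^j|^2e^{-\psi}dV\leq2c_0$. The ramification divisor lies in $\bigcup(T_k\setminus G_k)$, near which $\beta^j=0$. There $h^j$ is holomorphic off the divisor and locally square integrable, so it extends holomorphically across it. Put
\[
\omega^j=\tilde\omega^j-dh^j,\qquad j=1,2 .
\]
These are closed forms of type $(1,0)$ on $\widetilde X$, hence closed holomorphic $1$-forms. By \eqref{onK},
\begin{equation}\label{ratio}
\left|\frac{\omega^1\wedge\omega^2}{\Theta}-1\right|<1\quad\text{on }K .
\end{equation}

\subsubsection{End of the proof}
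Let $X$ be the component of $\widetilde X\setminus\{\omega^1\wedge\omega^2=0\}$ which contains $K$. It satisfies Cond\,A and has at most two sheets. It is locally Stein by Lemma \ref{locst} and (K1). We show that the holomorphically convex hull $\hat K_X$ is not compact.

By Lemma \ref{cap}\,(v) and \eqref{inY}, we can take $\eps_k$ so small that
\begin{equation}\label{ek2}
H_k\bigl(\Sigma_k\cap\{|t|>r_k/2\}\bigr)\subset Y',\qquad H_k(\del\Sigma_k)\subset K .
\end{equation}
Together with its lift to $T_k$ over $\{|t|<r_k\}$, the map $H_k$ then defines a holomorphic map $\widetilde H_k:\Sigma_k\to\widetilde X$.

Consider the continuous function $(\omega^1\wedge\omega^2/\Theta)\circ\widetilde H_k$ on $\Sigma_k$. Locally it is a holomorphic function times a nowhere vanishing continuous function, and it has no zero on $\del\Sigma_k$. So its zeros are isolated and have positive index. By \eqref{ratio} its winding number along $\del\Sigma_k$ is $0$. Hence it has no zeros, and $\widetilde H_k(\Sigma_k)\subset X$.

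By the maximum principle, $\widetilde H_k(\Sigma_k)\subset\hat K_X$. Thus $\hat K_X$ meets every $T_k$. As the family $(T_k)$ is locally finite, $\hat K_X$ is not compact. Finally, $X$ has exactly two sheets, since otherwise $\pi$ would be an open embedding and $X$ would be Stein by (K1). \qed

\section{Examples and further remarks}

{\bf (a)} Let $X$ be the surface of Theorem \ref{counter}. The function $-\log\rho(a,X)$ is psh on it by Theorem \ref{psh}. By Theorem \ref{mainA}, there is a boundary curve along which $\rho$ is bounded below by a positive constant. In contrast with Forn{\ae}ss' surface, holomorphic functions separate the points of $X$, by \cite{ko}, Corollary 1.2\,(ii).

\medskip
{\bf (b)} Let $\Delta$ be the unit disk with coordinate $\zeta$. The product $X\times\Delta$, with the frame $(\omega^1,\omega^2,d\zeta)$, is locally Stein over $\C^3$ and has $\rho\leq1$, but it is not Stein. Products with polydisks give the same in higher dimensions. So for $n\geq3$ the decay of $\rho$ in Theorem \ref{mainA} cannot be weakened to boundedness.

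\medskip
{\bf (c)} The boundary condition can, however, be traded for a condition on the periods. The proof is Oka's smoothing argument (cf.\ \cite{ho}, \S5.4), which Theorem \ref{psh} makes available.

\begin{prop}
Let $X$ be a locally Stein Riemann domain with Cond\,A. If all periods of $\omega^1,\dots,\omega^n$ are real, then $X$ is Stein.
\end{prop}

\begin{proof}
The function $q=\sum_j(\Im\int\omega^j)^2$ is single-valued, and $i\del\bar\del q=\frac i2\sum_j\omega^j\wedge\bar\omega^j$. Fix $\eps>0$. Number the components of $\Omega'=\{\rho>\eps\}$ and choose a base point in each. On the $k$-th component let $d$ be $k$ plus the path distance to the base point inside $\Omega'$, measured with the norm $\max_j|\omega^j|$.

If $L\subset\Omega'$ is relatively compact in $X$, so is $\bigcup_{a\in L}\phi_a(\frac\eps2\PD)$. By induction, the sublevel sets of $d$ are relatively compact in $X$. Take a smooth probability density $\chi$ with compact support in $\eps\PD$, and put
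\[
\tilde d(a)=\int d(\phi_a(\zeta))\,\chi(\zeta)\,dV(\zeta)\qquad\text{on }\{\rho>2\eps\}.
\]
In the coordinates $\int\omega$ this is the convolution of a $1$-Lipschitz function with a fixed kernel. So $|\tilde d-d|\leq\eps$, and the second derivatives of $\tilde d$ are uniformly bounded. For large $A$ the function $\tilde d+Aq$ is therefore psh on $\{\rho>2\eps\}$, and its sublevel sets are relatively compact in $X$. Now apply Lemma \ref{union} with $\varphi=\max\{-\log\rho,0\}$.
\end{proof}

In particular, every frame of closed holomorphic $1$-forms on the surface of Theorem \ref{counter} has a non-real period.

\end{document}
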